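\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{eg}[theo]{Example}
\newcommand{\Res}{\mathop{\rm res}}
\newcommand{\V}{\mathcal V}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\noindent{\LARGE\bfseries Painlev\'e I and Euler operators: short proofs for the\\[.3em]
rank $\frac52$ Whittaker state and the conifold gap}
\vspace{.5cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Iorgov, Iwaki, Lisovyy and Zhuravlov proved two main theorems about the building block of the Painlev\'e~I tau function. The first gives the existence, uniqueness and descendant structure of a rank $\frac52$ Whittaker state of the Virasoro algebra. The second is the conifold gap for topological recursion on the Weierstrass curve. We give simpler proofs of both, at full strength. The Whittaker state is shown to be the geometric series $\sum_k(\varepsilon N^{-1}L_{-1})^k\ket J$, where $N$ is an explicit triangular operator. This proof uses only the commutation relations and the Poincar\'e-Birkhoff-Witt theorem. The gap and its leading coefficient are obtained from one regularity statement for the curves $y^2=x^2/4+\lambda x^3-\mu$, which replaces two scaling expansions and all use of modular forms.
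\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

The tau function of the first Painlev\'e equation is a Fourier series whose coefficients are shifts of a single function. This function can be approached through topological recursion (TR) on an elliptic curve \cite{Iwaki}, or through an irregular conformal block of rank $\frac52$ \cite{PP}. Iorgov, Iwaki, Lisovyy and Zhuravlov \cite{IILZ} compare the two approaches and prove one main result for each:
\begin{itemize}
\item The rank $\frac52$ Whittaker state exists in a rank $2$ Whittaker module, is unique, and obeys explicit selection rules \cite[Theorem~3.4]{IILZ}.
\item The TR free energies of the Weierstrass curve have the conifold gap, with a Bernoulli number in the leading coefficient \cite[Theorem~4.9]{IILZ}.
\end{itemize}
The purpose of this note is to reprove both theorems more simply. No statement of \cite{IILZ} is used in the proofs.

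\subsection{Whittaker state from a single equation}

The state is defined by infinitely many equations, one for each $L_n$ with $n\ge3$. In \cite[Appendix~A.2]{IILZ} they are solved by inverting a Gram matrix indexed by pairs of partitions. The triangularity of that matrix is imported from Nagoya \cite[Lemma~2.22]{Nag15}, where it concludes a chain of lemmas. The selection rules then need further vanishing properties of the matrix, which rest on a case-by-case analysis.

We instead multiply the $n$th equation by $L_{4-n}$ and add. This gives the single equation
\[
N\ket\Psi=\varepsilon L_{-1}\ket\Psi,\qquad N=L_1L_3+L_0\left(L_4-\tfrac14\right)+L_{-1}L_5+L_{-2}L_6+\cdots .
\]
To leading order, $N$ is an Euler operator: it multiplies a vector by half its level. Hence the equation has exactly one normalized solution. One more commutator shows that this solution satisfies all the original equations. The selection rules hold because $N$ has degree $0$ and $L_{-1}$ has degree $1$. No Gram matrix appears, and the proof of Theorem~\ref{thmW} also yields a closed formula for the state.

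\subsection{Conifold gap from a single family}

The proof of the gap in \cite{IILZ} begins with the quasi-modular structure of the free energies (Propositions~4.2 and~4.5 there). It expands the nome and the branch points, and then analyses the correlators by induction in two different scaling limits (Proposition~4.8 and Appendix~B there).

Both limits are coordinate axes in the parameter plane of the family $y^2=x^2/4+\lambda x^3-\mu$. Proposition~\ref{propreg} shows that the correlators are holomorphic across both axes at once, and this replaces all the steps just listed. The gap then expresses the fact that the Euler operator $\Lambda\partial_\Lambda$ annihilates only one term of a Laurent series.

Here we keep the overall strategy of \cite{IILZ}. Moving the recursion contour away from the merging branch points, obtaining the gap from the variational formula, and finding the constant from the Weber curve are their ideas, the first going back to \cite[Lemma~B.1]{Iwaki}. We also quote the same two classical results that they do, stated below as \eqref{var} and \eqref{weber}.

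\subsection{Comments on related works}

The level filtration of Section~\ref{secW} is due to Nagoya \cite{Nag15}, as is the observation that the positive modes act on top-level terms as derivatives. The degrees in the selection rules were found in \cite{IILZ}. Nagoya \cite{Nag26} has since constructed irregular vectors of every integer and half-integer rank, again using the Gram determinant of \cite{Nag15}. Cheng, Haghighat and Senghaas \cite{CHS} take \cite[Theorem~3.4]{IILZ} as an input in proving several conjectures of \cite{IILZ}, and they also establish the refined gap.

Summing Virasoro constraints into one equation with an Euler operator is a known device for matrix models \cite{MS,Alex,MMMR}. We transfer it to a Whittaker module. Our existence argument is modelled on the homotopy proof of the Poincar\'e lemma, and is close in spirit to the existence theorem for Airy structures \cite{KS}.

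Chen, Chen, Fang and Zong have proved the conifold gap for much wider classes of spectral curves, using plumbing, graph sums and the $x$-$y$ swap \cite{CCFZ1,CCFZ2,CCFZ3}. Holomorphy on fixed contours is also combined with homogeneity in \cite[Lemma~2.2]{CCFZ3}. Our argument needs none of those three tools, but it treats only the Weierstrass curve.

\subsection{Outline of the paper}

Section~\ref{secW} deals with the Whittaker state (Theorem~\ref{thmW}) and Section~\ref{secG} with the conifold gap (Theorem~\ref{thmG}). The two sections are independent, and each has its own notation.

\section{Whittaker state of rank \texorpdfstring{$\frac52$}{5/2}}\label{secW}

\subsection{General setup}

Fix $c,\Lambda_2,\Lambda_3,\Lambda_4\in\mathbb C$ with $\Lambda_4\ne0$, and put $\Lambda_n=0$ for all other $n\in\mathbb Z$. In terms of $\ell_n=L_n-\Lambda_n$, the Virasoro relations read
\begin{equation}\label{comm}
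[\ell_m,\ell_n]=(m-n)\ell_{m+n}+b_{m,n},\qquad
b_{m,n}=(m-n)\Lambda_{m+n}+\frac c{12}m(m^2-1)\delta_{m+n,0}.
\end{equation}
The rank $2$ Whittaker module $\V$ is induced from a vector $\ket J$ with $\ell_n\ket J=0$ for $n\ge2$. By the Poincar\'e-Birkhoff-Witt theorem it has the basis
\begin{equation}\label{basis}
\ell_{n_1}\cdots\ell_{n_r}\ket J=L_{-\lambda_1}\cdots L_{-\lambda_s}L_0^{m_0}L_1^{m_1}\ket J,\qquad n_1\le\dots\le n_r\le1,
\end{equation}
where $\lambda$ is a partition. Let $\V^+$ be the span of the basis vectors other than $\ket J$. The $L_n$ with $n\le1$ span a Lie algebra without central term, so
\begin{equation}\label{plus}
L_n\V\subset\V^+\qquad(n\le1).
\end{equation}

\begin{theo}\label{thmW}
There is exactly one formal series $\ket\Psi=\ket J+\sum_{k\ge1}\varepsilon^k\ket{\Psi_k}$ with $\ket{\Psi_k}\in\V^+$ such that
\begin{equation}\label{whit}
L_3\ket\Psi=\Lambda_3\ket\Psi,\qquad L_4\ket\Psi=\Lambda_4\ket\Psi,\qquad L_5\ket\Psi=\varepsilon\ket\Psi,\qquad L_n\ket\Psi=0\quad(n\ge6).
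\end{equation}
The basis vectors occurring in $\ket{\Psi_k}$ satisfy $|\lambda|+m_0+m_1\le k$. If $\Lambda_3=0$, they satisfy
\begin{equation}\label{rules}
|\lambda|+2m_0+m_1\le k,\qquad |\lambda|+2m_0+m_1\equiv k\pmod 2.
\end{equation}
\end{theo}

The case $(\Lambda_2,\Lambda_3,\Lambda_4)=(-\nu,0,\frac14)$ is \cite[Theorem~3.4]{IILZ}, the condition $\ket{\Psi_k}\in\V^+$ being the orthogonal gauge used there. The general case is the extension given in \cite[Appendix~A.2]{IILZ}.

\subsection{The operator \texorpdfstring{$N$}{N}}

Call a function $d:\mathbb Z\to\mathbb Z$ \emph{admissible} if
\[
d(m+n)\le d(m)+d(n)\quad\text{for all }m,n,\qquad\qquad d(m)+d(n)\ge0\quad\text{whenever }b_{m,n}\ne0 .
\]
Give the word $\ell_{n_1}\cdots\ell_{n_r}$ the degree $\sum_i d(n_i)$, and let $\V^d_p$ be the span of the basis vectors of degree at most $p$.

\begin{lemma}\label{lemfil}
If $d$ is admissible, then $\ell_n\V^d_p\subset\V^d_{p+d(n)}$ for all $n,p\in\mathbb Z$.
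\end{lemma}

\begin{proof}
Sort a word by applying \eqref{comm} to adjacent letters. By admissibility, this never produces a word of larger degree. A sorted word applied to $\ket J$ gives a basis vector or zero.
\end{proof}

The \emph{level} $d(n)=2-n$ is admissible, because $b_{m,n}=0$ for $m+n>4$. Denote the corresponding spaces by $U_p$. They are finite-dimensional, $U_p=0$ for $p<0$, and $\ell_nU_p\subset U_{p+2-n}$. From \eqref{comm} we therefore get
\begin{equation}\label{heis}
[\ell_m,\ell_n]\,v\equiv(m-n)\Lambda_4\,\delta_{m+n,4}\,v\mod U_{p+3-m-n}\qquad(v\in U_p).
\end{equation}
Thus, to leading order in the level, the only nonzero commutators are those of $\ell_n$ with $\ell_{4-n}$. This suggests the definition
\begin{equation}\label{defN}
N=\sum_{n\ge3}\ell_{4-n}\,\ell_n .
\end{equation}
The sum is finite on each vector, and $N$ preserves each $U_p$.

\begin{lemma}\label{lemN}
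For $v\in U_p$ we have $Nv\equiv2\Lambda_4\,p\,v \bmod U_{p-1}$. Consequently $N$ restricts to a bijection of $\V^+$.
\end{lemma}

\begin{proof}
It suffices to treat basis vectors of level $p$, and we use induction on $p$, starting from $N\ket J=0$. Write $v=\ell_mw$, where $m\le1$ and $w$ is a basis vector of level $p-2+m$. Move $\ell_m$ to the left through $N$. By \eqref{heis}, only its commutator with $\ell_{4-m}$ contributes modulo $U_{p-1}$. Hence
\[
Nv\equiv\ell_mNw+(4-2m)\Lambda_4\,\ell_mw\equiv2\Lambda_4\,p\,v .
\]
By \eqref{plus}, $N$ preserves $\V^+\cap U_p$. It is triangular there, with nonzero diagonal entries.
\end{proof}

\subsection{Proof of Theorem~\ref{thmW}}

Put $\ket{\Psi_0}=\ket J$ and $\ket{\Psi_{-1}}=0$. The equations \eqref{whit} say that, for every $k\ge0$,
\begin{equation}\label{rec}
\ell_n\ket{\Psi_k}=\delta_{n,5}\ket{\Psi_{k-1}}\qquad(n\ge3).
\end{equation}

\smallskip\noindent\emph{Step 1 (uniqueness).}
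Apply $\ell_{4-n}$ to \eqref{rec} and sum over $n$. This gives $N\ket{\Psi_k}=L_{-1}\ket{\Psi_{k-1}}$. By \eqref{plus} and Lemma~\ref{lemN}, the only candidate is
\begin{equation}\label{formula}
\ket{\Psi_k}=\left(N^{-1}L_{-1}\right)^k\ket J,
\end{equation}
where $N^{-1}$ is the inverse of $N$ on $\V^+$.

\smallskip\noindent\emph{Step 2 (existence).}
Define $\ket{\Psi_k}$ by \eqref{formula}. We prove \eqref{rec} by induction on $k$, the case $k=0$ being clear. Consider the errors $E_n=\ell_n\ket{\Psi_k}-\delta_{n,5}\ket{\Psi_{k-1}}$ for $n\ge3$. Only finitely many are nonzero, and
\begin{equation}\label{errors}
\sum_{n\ge3}\ell_{4-n}E_n=0,\qquad\qquad \ell_mE_n-\ell_nE_m=(m-n)E_{m+n}\quad(m,n\ge3).
\end{equation}
The first identity is the definition of $\ket{\Psi_k}$. The second follows from \eqref{comm}, since by the induction hypothesis the terms involving $\ket{\Psi_{k-1}}$ are $\pm\delta_{m,5}\delta_{n,5}\ket{\Psi_{k-2}}$ and cancel.

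Suppose that some $E_n$ is nonzero. Let $p$ be the least integer such that $E_n\in U_{p+2-n}$ for all $n\ge3$. Then $p\ge1$. For $m\ge3$, apply $\ell_m$ to the first identity in \eqref{errors} and use the second:
\[
0=\sum_{n\ge3}[\ell_m,\ell_{4-n}]E_n+NE_m+\sum_{n\ge3}(m-n)\,\ell_{4-n}E_{m+n}.
\]
Reduce this modulo $U_{p+1-m}$. The first term becomes $2\Lambda_4(m-2)E_m$ by \eqref{heis}. The second becomes $2\Lambda_4(p+2-m)E_m$ by Lemma~\ref{lemN}. The third lies in $U_{p-m}$ and disappears. Hence $2\Lambda_4\,p\,E_m\in U_{p+1-m}$ for every $m\ge3$, which contradicts the minimality of $p$.

\smallskip\noindent\emph{Step 3 (selection rules).}
For $\delta\in\{1,2\}$ put $d(n)=e(n)-n$, where
\[
\begin{array}{c|ccccc}
n&\le-1&0&1,2,3&4&\ge5\\\hline
e(n)&0&\delta&2&4-\delta&4
\end{array}
\]
Then $d(4-n)=-d(n)$, and the basis vector \eqref{basis} has degree $|\lambda|+\delta m_0+m_1$. We check that $d$ is admissible for $\delta=1$, and also for $\delta=2$ if $\Lambda_3=0$.

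If $m\le0$, then $e(m+n)\le e(n)\le e(m)+e(n)$. If $m,n\ge1$, then $e(m+n)\le4\le e(m)+e(n)$. So $d$ is subadditive. Now let $b_{m,n}\neq0$. For $m+n\in\{0,2\}$ we have $d(m)+d(n)\ge d(m+n)\ge0$, and for $m+n=4$ we have $d(m)+d(n)=0$. The remaining case $m+n=3$ requires $\Lambda_3\ne0$, so $\delta=1$ and $d(m)+d(n)=1+e(m)-e(m+1)\ge0$.

Each term of $N$ has degree $0$. By Lemma~\ref{lemfil}, $N$ preserves the finite-dimensional space $\V^+\cap\V^d_k$, and hence so does $N^{-1}$. Since $d(-1)=1$, formula \eqref{formula} gives $\ket{\Psi_k}\in\V^d_k$. This proves both inequalities of the theorem.

Finally, if $\Lambda_3=0$, the automorphism $L_n\mapsto(-1)^nL_n$ acts on $\V$, multiplying \eqref{basis} by $(-1)^{|\lambda|+m_1}$. It commutes with $N$ and anticommutes with $L_{-1}$, so it multiplies $\ket{\Psi_k}$ by $(-1)^k$. This is the congruence in \eqref{rules}.\hfill$\square$

\begin{eg}
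Take $(\Lambda_2,\Lambda_3,\Lambda_4)=(-\nu,0,\frac14)$. Omitting $\ket J$, we have
\begin{gather*}
NL_1=\tfrac12L_1,\qquad NL_{-1}=\tfrac32L_{-1}-4\nu L_1,\qquad NL_0=L_0,\qquad NL_1^2=L_1^2,\\
NL_{-2}=2L_{-2}-6\nu L_0+5L_1^2,\qquad NL_{-1}L_1=2L_{-1}L_1+\tfrac72L_0-4\nu L_1^2,\\
NL_{-1}^2=3L_{-1}^2+\tfrac{21}2L_{-2}-8\nu L_{-1}L_1-36\nu L_0+12L_1^2 .
\end{gather*}
Back substitution in \eqref{formula} gives
\begin{align*}
\ket{\Psi_1}&=\left(\tfrac23L_{-1}+\tfrac{16\nu}3L_1\right)\ket J,\\
\ket{\Psi_2}&=\left(\tfrac29L_{-1}^2-\tfrac76L_{-2}+\tfrac{32\nu}9L_{-1}L_1-\tfrac{103\nu}9L_0+\tfrac{256\nu^2+57}{18}L_1^2\right)\ket J,
\end{align*}
in agreement with \cite[Section~3.4]{IILZ}.
\end{eg}

\section{Conifold gap property}\label{secG}

\subsection{General setup}

We recall TR \cite{EO} for the compact curve $y^2=P(x)$, where $P$ has degree $2$ or $3$ and simple zeros. Write $z=(x,y)$ and $\sigma z=(x,-y)$. The ramification points $r$ are the points with $y=0$. In genus one we fix a cycle $A$. In genus zero the conditions on $A$-periods below hold automatically.

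Let $W_{0,2}$ be the symmetric bidifferential with zero $A$-periods whose only singularity is $dz_1dz_2/(z_1-z_2)^2$ on the diagonal, in any local coordinate. For $2g-2+n>0$ one sets
\begin{gather}
W_{g,n}(z_1,\dots,z_n)=\sum_r\Res_{z=r}\left(\int_r^zW_{0,2}(z_1,\cdot)\right)\frac{R_{g,n}(z,z_2,\dots,z_n)}{2y\,dx},\label{TR}\\
R_{g,n}=W_{g-1,n+1}(z,\sigma z,z_2,\dots,z_n)+\sum_{\substack{g_1+g_2=g\\I\sqcup J=\{2,\dots,n\}}}W_{g_1,|I|+1}(z,z_I)\,W_{g_2,|J|+1}(\sigma z,z_J),\notag
\end{gather}
where terms containing $W_{0,1}$ are omitted. The $W_{g,n}$ are symmetric \cite{EO}. Hence $R_{g,n}$ is invariant under $z\mapsto\sigma z$, and $R_{g,n}/(2y\,dx)$ has no residue at any $r$. The integral in \eqref{TR} is a Cauchy kernel, so the recursion can be read as follows.
\begin{itemize}
\item[$(*)$] In its first variable, $W_{g,n}$ is the unique differential that has the principal parts of $R_{g,n}/(2y\,dx)$ at the ramification points, no other poles, and zero $A$-period.
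\end{itemize}
For $g\ge2$ the free energy is
\begin{equation}\label{Fg}
F_g=\frac1{2-2g}\sum_r\Res_{z=r}\left(\int_r^zy\,dx\right)W_{g,1}(z).
\end{equation}

The curve associated with Painlev\'e I, and its period, are
\begin{equation}\label{wei}
Y^2=4X^3+2tX+u,\qquad \nu=\frac1{2\pi i}\oint_AY\,dX .
\end{equation}
As in \cite[Section~4.4]{IILZ}, write $t=-\frac23\gamma^4$ and $\Lambda=\gamma^{-5}$. The curve acquires a node when $\gamma^{-6}u=\frac8{27}$. We work near this value and take for $A$ the vanishing cycle, oriented so that $\gamma^{-6}u=\frac8{27}-4\nu\Lambda+\cdots$.

\begin{theo}\label{thmG}
For every $g\ge2$ there are explicitly computable constants $F_g^{[k]}$ such that the free energy of \eqref{wei} is
\begin{equation}\label{gap}
F_g=\frac{B_{2g}}{4g(g-1)\,\nu^{2g-2}}+\Lambda^{2g-2}\sum_{k\ge0}F_g^{[k]}(\nu\Lambda)^k .
\end{equation}
The series converges for small $\nu\Lambda$. Here $B_{2g}$ is a Bernoulli number.
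\end{theo}

This is \cite[Theorem~4.9]{IILZ}. We use two published results, neither of which involves a degeneration. The first is the variational formula \cite[Theorem~5.1]{EO}, which for the curve \eqref{wei} reads \cite[Proposition~3.4]{Iwaki}
\begin{equation}\label{var}
\left.\frac{\partial F_g}{\partial t}\right|_{\nu}=\left.\frac{Y\,W_{g,1}}{dX}\right|_{X=\infty}.
\end{equation}
The second is the free energy of the Weber curve, see \cite{Nor} and \cite[Theorem~4.9]{IKT}:
\begin{equation}\label{weber}
F_g=\frac{B_{2g}}{4g(g-1)\,\mu^{2g-2}}\qquad\text{for}\quad y^2=\frac{x^2}4-\mu,\quad \mu\neq0,\quad g\ge2 .
\end{equation}

\subsection{Rescaling of the spectral curve}

Substitute $X=\gamma^2/3+\alpha x$ and $Y=y/\alpha$, where $\alpha^2=1/(4\gamma)$. Then $Y\,dX=y\,dx$, so $W_{g,n}$, $F_g$ and $\nu$ are unchanged. The curve becomes
\begin{equation}\label{cubic}
y^2=P(x)=\frac{x^2}4+\lambda x^3-\mu,\qquad \lambda=4\alpha^5,\qquad\mu=\alpha^2\left(\tfrac8{27}\gamma^6-u\right).
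\end{equation}
In particular $\Lambda=64\lambda^2$, and $\lambda^2\mu=(\frac8{27}-\gamma^{-6}u)/256$ is small.

The dilation $(x,y)\mapsto(ax,ay)$ multiplies $y\,dx$ by $a^2$, and hence $W_{g,n}$ by $a^{2(2-2g-n)}$. Its effect is
\begin{equation}\label{scale}
(\lambda,\mu,\Lambda,\nu,F_g)\longmapsto(a^{-1}\lambda,\ a^2\mu,\ a^{-2}\Lambda,\ a^2\nu,\ a^{4-4g}F_g),
\end{equation}
and each residue in \eqref{Fg} scales like $F_g$. Both sides of \eqref{gap} scale in the same way, so we may work in the bidisc
\[
D=\left\{(\lambda,\mu):|\lambda|<\tfrac1{10},\ |\mu|<\tfrac1{10}\right\}.
\]
Its axis $\mu=0$ consists of nodal curves, and the rest of its axis $\lambda=0$ consists of Weber curves.

By Rouch\'e's theorem, $P$ has two zeros in $|x|<1$ and none on $|x|=1$. Since $P'=x(\frac12+3\lambda x)$, these two zeros coincide only when $\mu=0$. For $\lambda\ne0$ there is a third zero, which lies outside the circle and is simple. The cycle $A$ is the clockwise unit circle on the sheet $y=\frac x2(1+4\lambda x-4\mu x^{-2})^{1/2}$, with the principal square root. This root has positive real part on $A$, so $\oint_Adx/y\neq0$. Thus the average
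\begin{equation}\label{avg}
\langle f\rangle=\oint_Af\,\frac{dx}y\Big/\oint_A\frac{dx}y
\end{equation}
is defined on all of $D$ and preserves holomorphic dependence on parameters.

The period $\nu$ is holomorphic on $D$ and equals $\mu$ at $\lambda=0$. By \eqref{scale}, $\nu\Lambda$ depends only on $\lambda^2\mu$. Therefore
\begin{equation}\label{xi}
\xi:=\nu\Lambda=64\lambda^2\mu+O\left((\lambda^2\mu)^2\right),
\end{equation}
and $\xi$ can replace $\lambda^2\mu$ as a local coordinate at $0$.

\subsection{Regularity of correlators}

The correlators of \eqref{cubic} are defined whenever $\mu\neq0$, including at $\lambda=0$. Consider the complex manifold
\[
M_n=\left\{(\lambda,\mu,z_1,\dots,z_n):(\lambda,\mu)\in D,\ \ z_i\in\mathbb C^2,\ \ y_i^2=P(x_i)\ne0\right\}.
\]

\begin{prop}\label{propreg}
For $2g-2+n>0$, the function $W_{g,n}/(dx_1\cdots dx_n)$ is the restriction to $\mu\ne0$ of a holomorphic function on $M_n$. The same is true for $W_{0,2}$ away from $z_1=z_2$.
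\end{prop}

\begin{proof}
We start from the classical expression
\begin{equation}\label{berg}
W_{0,2}=\bigl(Q(z_1,z_2)+S\bigr)\frac{dx_1dx_2}{y_1y_2},\qquad Q=\frac14\left(\frac{y_1+y_2}{x_1-x_2}\right)^2-\frac\lambda4(x_1+x_2),
\end{equation}
where $S$ is a constant. Indeed, this has the required double pole and no other finite pole. For $\lambda\ne0$ it is regular at infinity for every $S$, and for $\lambda=0$ it is regular there when $S=-\frac1{16}$. In both cases the $A$-period vanishes, so $S=-\langle Q(\cdot,z_2)\rangle$ for any $z_2$ with $|x_2|\ne1$. Hence $S$ is holomorphic on $D$. Moreover $Q$ is holomorphic for $z_1\ne z_2$, because $y_1+y_2=(P(x_1)-P(x_2))/(y_1-y_2)$ near $z_1=\sigma z_2$. This proves the claim for $W_{0,2}$.

We proceed by induction on $2g-2+n$. By $\sigma$-invariance,
\[
R_{g,n}=\rho(x)\,dx^2\,dx_2\cdots dx_n,
\]
where $\rho=\rho_{g,n}$ is rational in $x$. By the induction hypothesis, $\rho$ is holomorphic in all variables and parameters as long as $x$ avoids $x_2,\dots,x_n$ and the zeros of $P$. Also $\rho(\infty)=0$, since over $x=\infty$ the differential $R_{g,n}$ has at most a double pole, while $dx^2$ has a pole of order at least four.

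Let $\rho_-$ be the sum of the principal parts of $\rho$ at the zeros of $P$. We claim that
\begin{equation}\label{solve}
\frac{W_{g,n}}{dx_1\cdots dx_n}=\frac{\rho_-(x_1)-\langle\rho_-\rangle}{2y_1},\qquad\qquad
\rho_-(x_1)=\frac1{2\pi i}\oint_\Gamma\frac{\rho(x)\,dx}{x-x_1},
\end{equation}
where $\Gamma$ bounds a union of small discs containing $x_1,\dots,x_n$ and no zero of $P$.

The first formula follows from $(*)$. It defines a differential with the right principal parts and zero $A$-period, so only a pole at infinity has to be excluded. For $\lambda\neq0$, the form $dx/y$ is holomorphic there. For $\lambda=0$, the form $\rho_-\,dx/y$ is holomorphic on $1\le|x|\le\infty$, so $\langle\rho_-\rangle=0$ and again there is no pole.

The second formula is Cauchy's formula for $\rho_-$. The remainder $(\rho-\rho_-)/(x-x_1)$ contributes nothing, because it is $O(x^{-2})$ at infinity and has all its poles inside $\Gamma$.

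Near any given point of $M_n$, the contours $\Gamma$ and $A$ can be kept fixed and away from the zeros of $P$. This remains true when two zeros merge ($\mu=0$) or one escapes to infinity ($\lambda=0$). Hence \eqref{solve} is holomorphic on $M_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmG}}

\noindent\emph{Step 1 (Laurent expansion).}
Split the sum \eqref{Fg} as $F_g=F_g^{\rm in}+F_g^{\rm out}$, according to whether the zero of $P$ lies inside or outside the unit circle. Near a simple finite zero, the residue is an integral over a fixed small circle in the $x$-plane, traversed twice. By Proposition~\ref{propreg} it is holomorphic in the parameters. Thus $F_g^{\rm in}$ is holomorphic for $\mu\ne0$, \emph{including} $\lambda=0$, and $F_g^{\rm out}$ is holomorphic for $\lambda\ne0$, \emph{including} $\mu=0$. By \eqref{scale} and \eqref{xi}, for small $\xi\neq0$ we have
\begin{equation}\label{laurent}
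F_g=\Lambda^{2g-2}\sum_{k\in\mathbb Z}F_g^{[k]}\xi^k,\qquad\qquad F_g^{\rm out}=\Lambda^{2g-2}h(\xi),
\end{equation}
where the Laurent series converges and $h$ is holomorphic at $0$.

\smallskip\noindent\emph{Step 2 (the gap).}
For $n=1$ we have $\rho_-=\rho$. By \eqref{solve}, the right side of \eqref{var} is $-\frac12\alpha^{-2}\langle\rho_{g,1}\rangle=-2\gamma\langle\rho_{g,1}\rangle$. Since $t\partial_t=-\frac54\Lambda\partial_\Lambda$, formula \eqref{var} becomes
\begin{equation}\label{euler}
\Lambda\frac{\partial F_g}{\partial\Lambda}=\Lambda^{2g-2}\sum_{k\in\mathbb Z}(2g-2+k)\,F_g^{[k]}\xi^k=-\frac{16}{15\Lambda}\langle\rho_{g,1}\rangle .
\end{equation}
For fixed $\lambda\ne0$, the right side is holomorphic at $\mu=0$ by Proposition~\ref{propreg}. So $F_g^{[k]}=0$ for every negative $k$ other than $2-2g$, that is,
\begin{equation}\label{almost}
F_g=F_g^{[2-2g]}\,\nu^{2-2g}+\Lambda^{2g-2}\sum_{k\ge0}F_g^{[k]}(\nu\Lambda)^k .
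\end{equation}
After expansion in $\mu$, the integrals in \eqref{avg} become residues at $x=0$. Hence \eqref{berg}, \eqref{solve} and \eqref{euler} compute each $F_g^{[k]}$ with $k\ge0$ in finitely many steps.

\smallskip\noindent\emph{Step 3 (the constant).}
Let $\lambda\to0$ with $\mu\ne0$ fixed. Then $\nu\to\mu$, so $F_g\to F_g^{[2-2g]}\mu^{2-2g}$ by \eqref{almost}. On the other hand, $F_g^{\rm out}\to0$ by \eqref{laurent}, and $F_g^{\rm in}$ tends to its value at $\lambda=0$, which is \eqref{weber}. Therefore $F_g^{[2-2g]}=B_{2g}/(4g(g-1))$.\hfill$\square$

\begin{eg}
Formula \eqref{var} also holds for $g=1$, which allows a check of the normalization in \eqref{euler}. At $\mu=0$, formula \eqref{berg} gives $S=-\frac1{16}$ and $\rho_{1,1}=-\lambda^2/(1+4\lambda x)^2$. Thus $\langle\rho_{1,1}\rangle=-\Lambda/64$ and $\Lambda\partial_\Lambda F_1=\frac1{60}$. This matches the factor $s^{-1/60}$, with $s$ proportional to $\Lambda^{-1}$, in the asymptotics of the Painlev\'e~I tau function recalled in \cite[Section~2.3]{IILZ}.
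\end{eg}

\begin{thebibliography}{99}

\bibitem{Alex} A.~Alexandrov, \emph{Cut-and-join operator representation for Kontsevich-Witten tau-function}, arXiv:1009.4887.

\bibitem{CCFZ1} J.~Chen, L.~Chen, B.~Fang, Z.~Zong, \emph{Conifold gap theorem for topological recursion}, arXiv:2608.11960.

\bibitem{CCFZ2} J.~Chen, L.~Chen, B.~Fang, Z.~Zong, \emph{Conifold factorization in topological recursion and Gromov--Witten theory}, arXiv:2610.01557.

\bibitem{CCFZ3} J.~Chen, L.~Chen, B.~Fang, Z.~Zong, \emph{The conifold gap from the $x$-$y$ swap: local recursion, the formal quintic, and toric mirrors}, arXiv:2612.09808.

\bibitem{CHS} Z.~Cheng, B.~Haghighat, R.~Senghaas, \emph{Refined Argyres--Douglas free energies from geometry, matrix models and irregular blocks}, arXiv:2612.36402.

\bibitem{EO} B.~Eynard, N.~Orantin, \emph{Invariants of algebraic curves and topological expansion}, Commun. Number Theory Phys. \textbf{1} (2007), 347--452.

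\bibitem{IILZ} N.~Iorgov, K.~Iwaki, O.~Lisovyy, Yu.~Zhuravlov, \emph{Many-faced Painlev\'e I: irregular conformal blocks, topological recursion, and holomorphic anomaly approaches}, arXiv:2505.16803.

\bibitem{Iwaki} K.~Iwaki, \emph{2-parameter $\tau$-function for the first Painlev\'e equation: topological recursion and direct monodromy problem via exact WKB analysis}, Commun. Math. Phys. \textbf{377} (2020), 1047--1098; arXiv:1902.06439.

\bibitem{IKT} K.~Iwaki, T.~Koike, Y.~Takei, \emph{Voros coefficients for the hypergeometric differential equations and Eynard-Orantin's topological recursion. Part I: for the Weber equation}, arXiv:1805.10945.

\bibitem{KS} M.~Kontsevich, Y.~Soibelman, \emph{Airy structures and symplectic geometry of topological recursion}, arXiv:1701.09137.

\bibitem{MMMR} A.~Mironov, V.~Mishnyakov, A.~Morozov, R.~Rashkov, \emph{Matrix model partition function by a single constraint}, arXiv:2105.09920.

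\bibitem{MS} A.~Morozov, Sh.~Shakirov, \emph{Generation of matrix models by $W$-operators}, arXiv:0902.2627.

\bibitem{Nag15} H.~Nagoya, \emph{Irregular conformal blocks, with an application to the fifth and fourth Painlev\'e equations}, J. Math. Phys. \textbf{56} (2015), 123505; arXiv:1505.02398.

\bibitem{Nag26} H.~Nagoya, \emph{Existence and uniqueness of irregular vectors of integer and half-integer ranks for the Virasoro algebra}, arXiv:2605.28002.

\bibitem{Nor} P.~Norbury, \emph{String and dilaton equations for counting lattice points in the moduli space of curves}, Trans. Amer. Math. Soc. \textbf{365} (2013), 1687--1709.

\bibitem{PP} H.~Poghosyan, R.~Poghossian, \emph{A note on rank 5/2 Liouville irregular block, Painlev\'e I and the $\mathcal H_0$ Argyres-Douglas theory}, JHEP \textbf{11} (2023), 198.

\end{thebibliography}

\end{document}
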